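\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title{Localization, $\slt$ and Higher Torsion in $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pakianathan and Rogers showed that the cohomology of $\slt(\F_p)$ with
coefficients in the polynomials on the adjoint representation has its
characteristic zero form below polynomial degree $p-1$, and that it needs 17
generators through degree $p$. We give a short proof which treats all degrees
at once. When one variable is inverted, the Koszul complex becomes a tensor
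product of one-variable complexes, and a single long exact sequence then
recovers the original cohomology.

The same computation determines the third page of the Bockstein spectral
sequence of the kernel of $SL_2(\Z/p^3\Z)\to SL_2(\F_p)$. The exceptional
dimension of this group, known to be at least $2p-2$, is exactly $2p-2$.
\end{abstract}

\tableofcontents

\section{Introduction}

Unless we say otherwise, $p$ is an odd prime and $m=\frac{p-1}{2}$. For a
commutative ring $\kk$, let $Poly(ad^*)=\bigoplus_{s\geq 0}S^s$ be the
polynomial algebra on the dual of $\slt(\kk)$, with the dual adjoint action.
Our subject is the bigraded algebra
$$
E_1^{s,t}=H^t(\slt(\kk),S^s).
$$
Following \cite{PR}, we refer to $s$, $t$ and $2s+t$ as the Hodge, exterior and
total degrees. Over $\mathbb{C}$ this algebra is classically
$\Lambda^*(u)\otimes\mathbb{C}[\kappa]$, where $u\in E_1^{0,3}$ is the volume
form and $\kappa\in E_1^{2,0}$ is a multiple of the Killing form.

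The interest of the case $\kk=\F_p$ comes from the $p$-group
$$
G=\ker\big(SL_2(\Z/p^3\Z)\to SL_2(\F_p)\big).
$$
In \cite{BrP}, Browder and Pakianathan identified $E_1^{*,*}$ with the page
$B_2^*$ of the Bockstein spectral sequence of $G$. In \cite{Pk} it was shown
that the reduced integral cohomology of $G$ has exponent $p^3$, although $p^2$
kills it in all high degrees. The largest $n$ with $p^2H^n(G,\Z)\neq 0$ is
called the exceptional dimension $ED(G)$.

To study this torsion, Pakianathan and Rogers \cite{PR} made $E_1^{*,*}$ the
first page of a spectral sequence $E_r^{*,*}$, recalled in
Section~\ref{sec:ss}, and located the point where it departs from its
characteristic zero form. Our main purpose is a short proof of their result.

\begin{thm}[The cohomology of $\slt$ in characteristic $p$]
\label{thm:main}
For every odd prime $p$, statements (a)--(c) hold over $\F_p$.
\begin{enumerate}
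\item[(a)] The map $\Lambda^*(u)\otimes\F_p[\kappa]\to E_1^{*,*}$ is bijective
in Hodge degrees less than $p-1$. In Hodge degree $p-1$ it is neither injective
nor surjective.
\item[(b)] The 17 classes tabulated in Section~\ref{sec:comp} generate the
algebra $E_1^{*,*}$. No smaller set generates it, even through Hodge degree $p$.
\item[(c)] $E_2^{*,*}=\Lambda^*(u)\otimes\F_p[\kappa]/(u\kappa^m,\kappa^{m+1})$,
and for $j\geq p-2$ there is an exact sequence
$$
0\to E_1^{j,3}\to E_1^{j+1,2}\to E_1^{j+2,1}\to E_1^{j+3,0}\to 0.
$$
\end{enumerate}
For other coefficients we have:
\begin{enumerate}
\item[(d)] $H^*(\slt(\Z),Poly(ad^*))$ has $\ell$-torsion for every prime $\ell$,
so it is not a finitely generated ring. Over $\F_2$ the map in (a) already
fails to be bijective in Hodge degree $0$.
\end{enumerate}
\end{thm}

This contains Theorem 1.6, Theorem 9.2 and Corollary 9.3 of \cite{PR}. The proof
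given there computes exterior degrees $0$ and $3$ by separate calculations with
differential operators. It then reaches exterior degrees $1$ and $2$, through
Hodge degree $p$, by combining Euler characteristics with the spectral sequence.
Generation in all Hodge degrees is Conjecture 9.4 of \cite{PR}.

Towers \cite{To} later computed these groups in every degree, as the Hochschild
cohomology of $U(\slt)$. He passes from simple modules to dual Weyl modules, and
from these to the $S^s$ by an analysis of connecting homomorphisms. His module
generators for $H^1$ and $H^2$ supply what the conjecture was missing. So what
is new in Theorem~\ref{thm:main} is the proof. It has three steps, and uses no
representation theory.

\medskip\noindent
(1) Invert the polynomial variable dual to a root vector. After a change of
variables the Koszul complex is a tensor product of one-variable complexes,
whose cohomology can be read off.

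\smallskip\noindent
(2) In positive weights the localization changes nothing, and negative weights
follow by symmetry.

\smallskip\noindent
(3) In weight zero it adds two copies of a polynomial ring $\F_p[y]$. The
resulting long exact sequence is governed by the inclusion
$\F_p[y^2,y^p]\subset\F_p[y]$. The missing monomials $y,y^3,\dots,y^{p-2}$
become the classes $u,u\kappa,\dots,u\kappa^{m-1}$.

\medskip
The localization also shows that certain derivations of $E_1^{*,*}$ are
determined by three of their values. Applied to the second Bockstein, this
gives the following.

\begin{thm}[Higher torsion in $G$]
\label{thm:group}
For every odd prime $p$,
$$
B_3^*\cong\Lambda^*(u)\otimes\F_p[\kappa]/(u\kappa^m,\kappa^{m+1}),
$$
an algebra of dimension $p$. For $n>0$ the group $p^2H^n(G,\Z)$ is nonzero and
cyclic if $n=4,8,\dots,2p-2$, and is zero otherwise. In particular
$ED(G)=2p-2$.
\end{thm}

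With Theorem~\ref{thm:main}(a), this sharpens Theorem 1.2 of \cite{PR}. The
inequality $ED(G)\geq 2p-2$ is proved in Section 10 of that paper, where
equality is predicted. We have not found a proof of the equality in the
literature. We do not revisit the results of \cite{PR} on other Lie algebras.

Several ingredients are borrowed. The weight grading and the 17 classes are
those of \cite{PR}, where the inverted variable already occurs in the formulas
for two of the classes. Inverting a root vector to obtain canonical coordinates
is familiar from the theory of enveloping algebras (see \cite{GK}). The
one-variable computations are the simplest cases of Cartier's isomorphism
\cite{Ca}. Higher Bocksteins are tested on cyclic subgroups of order $p^2$ in
both \cite{BrP} and \cite{PR}.

\section{The Spectral Sequence of $\slt$}
\label{sec:ss}

Let $h,e,f$ be the standard basis of $\slt(\kk)$. Let $x_0,x_-,x_+$ and
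$y_0,y_-,y_+$ be two copies of the dual basis, of bidegrees $(s,t)=(0,1)$ and
$(1,0)$ respectively. The subscript $i$ will always range over $\{0,+,-\}$. The
Koszul complex that computes $E_1^{*,*}$ is the differential graded algebra
$$
E=\Lambda^*(x_0,x_+,x_-)\otimes\kk[y_0,y_+,y_-],
$$
with differential
\begin{equation}
\label{eq:d}
\begin{aligned}
dx_0&=x_+x_-, &\qquad dy_0&=y_-x_+-y_+x_-,\\
dx_+&=2x_0x_+, & dy_+&=2(y_+x_0-y_0x_+),\\
dx_-&=-2x_0x_-, & dy_-&=2(y_0x_--y_-x_0).
\end{aligned}
\end{equation}
The elements $u=x_0x_-x_+$ and $\kappa=y_0^2+y_+y_-$ are cocycles. We need
three further features of $E$.

\medskip\noindent
(1) Give $x_0,y_0$ weight $0$ and $x_\pm,y_\pm$ weight $\pm1$. (These are half
the weights of \cite{PR}.) Then $d$ preserves weight. We write $M[w]$ for the
weight $w$ part of $M$.

\smallskip\noindent
(2) Let $\sigma$ be the algebra involution which negates $x_0,y_0$, exchanges
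$x_+$ with $x_-$, and exchanges $y_+$ with $y_-$. It commutes with $d$, fixes
$\kappa$ and reverses weights.

\smallskip\noindent
(3) Let $\kk$ be a field, and let $d_1$ be the odd derivation with $d_1x_i=y_i$
and $d_1y_i=0$. It commutes with $\sigma$. The derivation $dd_1+d_1d$ vanishes
on the six generators, so $E$ is a double complex. (Its total complex is the
classical Weil algebra.) Now $(E,d_1)$ is the Koszul resolution of $\kk$ over
$\kk[y_0,y_+,y_-]$, so the total complex has cohomology $\kk$, in degree $0$.
Filtering by Hodge degree gives a spectral sequence $E_r^{*,*}$ converging to
$\kk$, with $E_1^{*,*}=H^*(E,d)$ and with $d_r$ of bidegree $(r,1-2r)$. As
$0\leq t\leq 3$, the only possible differential after $d_1$ is
$d_2:E_2^{s,3}\to E_2^{s+2,0}$. Hence
\begin{equation}
\label{eq:E2}
E_2^{s,1}=E_2^{s,2}=0\quad\text{and}\quad E_2^{s,3}\cong E_2^{s+2,0}
\qquad\text{for all }s\geq0.
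\end{equation}
The spectral sequence plays no part in our computation of $E_1^{*,*}$.

\section{Localization and Algebraic de Rham Cohomology}
\label{sec:loc}

Let $L=E[y_+^{-1}]$, with $d$ extended by the quotient rule, and put
$$
a=y_+^{-1}x_+,\qquad b=y_0a-x_0,\qquad c=dy_0=y_-x_+-y_+x_-.
$$
These have weight $0$, exterior degree $1$, and Hodge degrees $-1,0,1$. Their
products are
\begin{equation}
\label{eq:prod}
ab=x_0a,\qquad ac=x_-x_+,\qquad bc=y_0x_-x_+-x_0c,\qquad abc=u.
\end{equation}
We take $\kappa,y_0,y_+,a,b,c$ as new variables on $L$. This is legitimate
because the old ones are recovered by
$$
y_-=y_+^{-1}(\kappa-y_0^2),\quad x_+=y_+a,\quad x_0=y_0a-b,\quad
x_-=y_-a-y_+^{-1}c.
$$
From (\ref{eq:d}) and (\ref{eq:prod}) we get
$$
dy_+=-2y_+b,\qquad da=2ba+2x_0a=0,\qquad db=ca-x_+x_-=0,
$$
while $d\kappa=dc=0$. So over any $\kk$ we have a tensor product of
differential graded algebras
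\begin{equation}
\label{eq:split}
L=\big(\kk[\kappa]\otimes\Lambda^*(a)\big)\otimes
\big(\kk[y_0]\otimes\Lambda^*(c)\big)\otimes
\big(\kk[y_+^{\pm1}]\otimes\Lambda^*(b)\big).
\end{equation}
The differential is zero on the first factor, and on the other two it is
$$
d(y_0^n)=ny_0^{n-1}c,\qquad d(y_+^n)=-2ny_+^nb.
$$

From now on $\kk=\F_p$ unless stated otherwise. Put
$$
s_i=y_i^p,\qquad f_0=y_0^{p-1}c,\qquad R=\F_p[\kappa,s_0].
$$
The second factor of (\ref{eq:split}) has cohomology
$\F_p[s_0]\otimes\Lambda^*(f_0)$, and the third has cohomology
$\F_p[s_+^{\pm1}]\otimes\Lambda^*(b)$. The K\"unneth theorem now gives:

\begin{pro}[Localized cohomology]
\label{pro:loc}
$H^*(L)=R[s_+^{\pm1}]\otimes\Lambda^*(a,b,f_0)$.
\end{pro}

\section{Weight Stratification of the Localized Complex}
\label{sec:weight}

In nonnegative weights, $L$ is only slightly larger than $E$.

\begin{pro}[Comparison of $E$ with $L$]
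\label{pro:compare}
If $w>0$ then $E[w]=L[w]$. The quotient complex $Q=L[0]/E[0]$ is
$$
Q=\F_p[y_0]\,a\oplus\F_p[y_0]\,ab,
$$
with zero differential. In $Q$ we have $b=y_0a$, and $\kappa$ acts as $y_0^2$.
\end{pro}
\begin{proof}
A basis of $L/E$ is given by the monomials in the original variables in which
$y_+$ has a negative exponent. The only other variable of positive weight is
$x_+$, which occurs at most once. So such a monomial has weight at most $0$,
and those of weight $0$ are exactly $y_0^na$ and $y_0^nx_0a=y_0^nab$ for
$n\geq0$. The differential of $Q$ vanishes because
$d(y_0^na)=ny_0^{n-1}x_+x_-$ lies in $E$ and $Q$ is zero in exterior degree
$3$. The last assertion holds because $y_0a-b=x_0$ and
$(\kappa-y_0^2)a=y_-x_+$ lie in $E$.
\end{proof}

\section{Computation of $E_1^{*,*}$ in all Hodge Degrees}
\label{sec:comp}

Consider the following 13 cocycles of $L$.

\begin{center}
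\begin{tabular}{c|c|c|c|l}
 & $s$ & $t$ & weight & formula\\
\hline
$u$ & $0$ & $3$ & $0$ & $abc$\\
$\kappa$ & $2$ & $0$ & $0$ & $y_0^2+y_+y_-$\\
$s_0$ & $p$ & $0$ & $0$ & $y_0^p$\\
$f_0$ & $p$ & $1$ & $0$ & $y_0^{p-1}c$\\
$\mu_0$ & $p-1$ & $2$ & $0$ & $af_0$\\
$\epsilon$ & $p$ & $2$ & $0$ & $bf_0$\\
$\tau$ & $p-1$ & $3$ & $0$ & $abf_0$\\
\hline
$\lambda_0$ & $p-1$ & $1$ & $0$ & $s_0a-\kappa^mb$\\
$\gamma$ & $p$ & $1$ & $0$ & $\kappa^{m+1}a-s_0b$\\
\hline
$s_+$ & $p$ & $0$ & $p$ & $y_+^p$\\
$\lambda_+$ & $p-1$ & $1$ & $p$ & $s_+a$\\
$f_+$ & $p$ & $1$ & $p$ & $s_+b$\\
$\mu_+$ & $p-1$ & $2$ & $p$ & $s_+ab$
\end{tabular}
\end{center}

All of them lie in $E$. For the first block this follows from (\ref{eq:prod}).
For the others it follows from Proposition~\ref{pro:compare}, since the second
block vanishes in $Q$ and the third has positive weight. Applying $\sigma$ to
the third block gives four more cocycles $s_-,\lambda_-,f_-,\mu_-$, for a total
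of 17. Up to nonzero scalars, their classes are the ones so named in \cite{PR}.

\begin{thm}[A basis for $E_1^{*,*}$]
\label{thm:basis}
As an $R$-module, $E_1^{*,*}=T\oplus F$. Here $T$ has $\F_p$-basis
$u,u\kappa,\dots,u\kappa^{m-1}$, with $u\kappa^m=us_0=0$. The module $F$ is
free over $R$, with basis
\begin{equation}
\label{eq:zero}
1,\quad\lambda_0,\quad\gamma,\quad\lambda_0\gamma,\quad f_0,\quad\mu_0,\quad
\epsilon,\quad\tau
\end{equation}
together with, for each sign $\pm$, the elements
\begin{equation}
\label{eq:nonzero}
s_\pm^jz\quad\text{and}\quad s_\pm^jzf_0,\qquad
j\geq0,\quad z\in\{s_\pm,\lambda_\pm,f_\pm,\mu_\pm\}.
\end{equation}
\end{thm}
\begin{proof}
In positive weights $E_1^{*,*}=H^*(L)$, so Proposition~\ref{pro:loc} gives the
basis (\ref{eq:nonzero}) with the sign $+$. The involution $\sigma$ preserves
$R$ and negates $f_0$, so it gives the stated basis in negative weights.

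In weight $0$, let $\pi:H^*(L)[0]=R\otimes\Lambda^*(a,b,f_0)\to Q$ be induced
by the quotient map. The long exact sequence of $0\to E[0]\to L[0]\to Q\to0$
gives an exact sequence of $R$-modules
\begin{equation}
\label{eq:ses}
0\to\coker\pi\xrightarrow{\ \partial\ }E_1^{*,*}[0]\to\ker\pi\to0,
\end{equation}
where $\partial$ is the connecting map. Five of the eight $R$-basis elements of
$H^*(L)[0]$, namely $1,f_0,\mu_0,\epsilon,\tau$, lie in $E$ and so are killed
by $\pi$. It remains to examine $\pi$ on $Ra\oplus Rb$ and on $Rab$. Recall
that $\kappa$ and $s_0$ act on $Q$ as $y_0^2$ and $y_0^p$.

\emph{The map $Ra\oplus Rb\to\F_p[y_0]a$.} It sends $\kappa^ja$ to $y_0^{2j}a$
and $\kappa^jb$ to $y_0^{2j+1}a$. So it is bijective on
$\F_p[\kappa]a\oplus\F_p[\kappa]b$. Modulo $R\lambda_0+R\gamma$ we have
$s_0a\equiv\kappa^mb$ and $s_0b\equiv\kappa^{m+1}a$, so every element is
congruent to one in this subspace. The map is therefore onto, with kernel
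$R\lambda_0+R\gamma$. This sum is free on $\lambda_0,\gamma$ because
$$
\lambda_0\gamma=(\kappa^p-s_0^2)\,ab\neq0.
$$

\emph{The map $Rab\to\F_p[y_0]ab$.} It is injective on
$(\F_p[\kappa]\oplus\F_p[\kappa]s_0)ab$, because the two summands go to even
and to odd powers of $y_0$. Hence its kernel is
$R(\kappa^p-s_0^2)ab=R\lambda_0\gamma$. Its image is $\F_p[y_0^2,y_0^p]ab$, so
its cokernel has basis $y_0^{2j+1}ab$, $0\leq j<m$.

Thus $\ker\pi$ is free on the cocycles (\ref{eq:zero}), which split
(\ref{eq:ses}). Finally, $y_0^{2j+1}ab\in Q$ lifts to $\kappa^jy_0ab\in L$, and
$$
d(\kappa^jy_0ab)=\kappa^jcab=u\kappa^j.
$$
So $\partial$ carries the basis of $\coker\pi$ to
$u,u\kappa,\dots,u\kappa^{m-1}$. The classes $u\kappa^m=\partial(y_0^pab)$ and
$us_0=\partial(y_0^{p+1}ab)$ vanish, because $y_0^p$ and $y_0^{p+1}$ lie in
$\F_p[y_0^2,y_0^p]$.
\end{proof}

The main theorem can be read off from this basis.

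\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Apart from $1$, the basis elements of $F$ have Hodge degree at least $p-1$,
and $s_0$ has Hodge degree $p$. So below Hodge degree $p-1$ an $\F_p$-basis is
given by $\kappa^j$ and $u\kappa^j$ for $j<m$. In Hodge degree $p-1$ we have
$u\kappa^m=0$, and $\lambda_0$ is a nonzero class of exterior degree $1$.

(b) Generation is immediate from Theorem~\ref{thm:basis}. Let $I$ be the ideal
of elements of positive total degree, so that $I^2$ is spanned by products of
two or more generators. The 15 generators other than $u,\kappa$ have Hodge
degree at least $p-1\geq2$. In a product of Hodge degree at most $p$, one of
these can therefore be accompanied only by $u$. Such a product is zero: either
its exterior degree exceeds $3$, or it is $us_i\in E_1^{p,3}$, and this group
vanishes by Theorem~\ref{thm:basis}.

So through Hodge degree $p$, the ideal $I^2$ is spanned by the $\kappa^j$ with
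$2\leq j\leq m$ and the $u\kappa^j$ with $1\leq j<m$. By
Theorem~\ref{thm:basis}, the 17 classes are linearly independent modulo these.
Hence $I/I^2$ has dimension 17 and lies in Hodge degrees at most $p$, which
proves minimality.

(c) Extend $d_1$ to $L$. Then $d_1a=1$ and $d_1b=d_1c=0$, so
$$
d_1\lambda_i=s_i,\qquad d_1\gamma=\kappa^{m+1},\qquad d_1f_i=0.
$$
By (b), these seven classes $\lambda_i,\gamma,f_i$ generate $E_1^{*,1}$ as a
module over $E_1^{*,0}$. Hence
$$
E_2^{*,0}=E_1^{*,0}/(s_0,s_+,s_-,\kappa^{m+1})=\F_p[\kappa]/(\kappa^{m+1}),
$$
where $1,\kappa,\dots,\kappa^m$ survive because the ideal is zero below Hodge
degree $p$. By (\ref{eq:E2}), the subspace $E_2^{*,3}$ of $E_1^{*,3}$ has
dimension $1$ in Hodge degrees $0,2,\dots,p-3$ and is zero otherwise. It is
therefore $T$. Exterior degrees $1$ and $2$ vanish by (\ref{eq:E2}), and the
formula for $E_2^{*,*}$ follows. The four-term sequence, with maps $d_1$, has
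cohomology groups $E_2^{j,3}$, $E_2^{j+1,2}$, $E_2^{j+2,1}$, $E_2^{j+3,0}$.
These are zero when $j\geq p-2$.

(d) For any prime $\ell$, the integral cocycle $y_0^{\ell-1}c$ satisfies
$\ell\,y_0^{\ell-1}c=d(y_0^\ell)$. Over $\F_\ell$ its class is nonzero in the
second factor of (\ref{eq:split}), and hence in $H^*(L)$. This includes
$\ell=2$. So its integral class has order exactly $\ell$. A finitely generated
graded commutative ring is Noetherian, so its ideal of $\Z$-torsion is killed
by a single positive integer, and that fails here. Lastly, over $\F_2$ we have
$dx_\pm=0$, so $E_1^{0,1}\neq0$.
\end{proof}

The same argument works over a field $\kk$ of characteristic zero. There
(\ref{eq:split}) gives $H^*(L)=\kk[\kappa]\otimes\Lambda^*(a,b)$. The kernel of
$\pi$ is $\kk[\kappa]$, and every $y_0^{2j+1}ab$ survives in its cokernel. We
recover $E_1^{*,*}=\Lambda^*(u)\otimes\kk[\kappa]$.

\section{Exceptional Torsion in the Congruence Subgroup}
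\label{sec:group}

Let $(B_r^*,\beta_r)$ be the Bockstein spectral sequence of $G$. We use the
following known results.

\medskip\noindent
(1) \cite{BrP} The algebra $H^*(G,\F_p)$, with the Bockstein $\beta=\beta_1$,
is isomorphic as a differential graded algebra to $(E,d)$ graded by total
degree. Thus $B_2^*=E_1^{*,*}$. This is also the starting point of \cite{PR}.

\smallskip\noindent
(2) \cite{Br} The Bockstein spectral sequence of a finite $p$-group is natural,
its differentials are derivations, and it converges to zero in positive
degrees. If $N_n$ is the number of cyclic summands of order at least $p^3$ in
$H^n(G,\Z)$, then $\dim B_3^n=N_n+N_{n+1}$ for $n\geq1$.

\smallskip\noindent
(3) \cite{Ev} For a subgroup $C$ of $G$, the ring $H^*(C,\F_p)$ is a finitely
generated module over $H^*(G,\F_p)$.

\medskip
We will show that $d_1$ is the leading term of $\beta_2$. This takes two
lemmas.

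\begin{lem}[Three values determine a derivation]
\label{lem:rigid}
Let $D$ be an odd derivation of $E_1^{*,*}$ which lowers exterior degree. If
$D$ kills $\lambda_+$, $f_+$ and $f_0$, then $D=0$.
\end{lem}
\begin{proof}
The derivation $D$ kills $E_1^{*,0}$ for degree reasons. So it kills the
subalgebra $A$ generated by $\kappa,s_0,s_+,\lambda_+,f_+,f_0$. Localization is
exact, so $E_1^{*,*}[s_+^{-1}]=H^*(L)$, and by Proposition~\ref{pro:loc} this is
generated by $A$ and $s_+^{-1}$. Given $z\in E_1^{*,*}$, we therefore have
$s_+^nz\in A$ for some $n$, and then $s_+^nDz=0$. Since
$s_+s_-=\kappa^p-s_0^2$, the class $Dz$ is killed by a nonzero element of $R$.
But $Dz$ lies in exterior degrees at most $2$, hence in the free $R$-module
$F$. So $Dz=0$.
\end{proof}

Let $\Omega$ be the subgroup of matrices in $G$ congruent to $1$ modulo $p^2$.
As $(1+pX)^p\equiv1+p^2X$ modulo $p^3$, the $p$th power map induces an
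isomorphism $G/\Omega\to\Omega$ of elementary abelian groups. The $x_i$ are a
basis of $H^1(G,\F_p)=\operatorname{Hom}(G/\Omega,\F_p)$, so
$g\mapsto v=(x_i(g))_i$ identifies $G/\Omega$ with $\F_p^3$.

If $v\neq0$, then $C=\langle g\rangle$ is cyclic of order $p^2$. Recall that
$$
H^*(C,\F_p)=\Lambda^*(x)\otimes\F_p[y],\qquad
\beta=0,\qquad\beta_2x=y,\qquad\beta_2y=0.
$$
Here $x(g)=1$, and $y$ restricts on $\langle g^p\rangle$ to the Bockstein of
the homomorphism $g^p\mapsto1$.

\begin{lem}[Restriction to cyclic subgroups]
\label{lem:cyclic}
The isomorphism in (1) can be chosen so that, for every $g\notin\Omega$, the
restriction to $C=\langle g\rangle$ is given by $\res x_i=v_ix$ and
$\res y_i=v_iy$.
\end{lem}
\begin{proof}
The first formula is the definition of $v$. On $\Omega$, the class $y_i$
restricts to $\beta(\phi_i)$ plus products of degree one classes, for some
homomorphism $\phi_i:\Omega\to\F_p$. Restricting further to
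$\langle g^p\rangle$ shows that $\res y_i=\phi_i(g^p)\,y$. Thus
$\res y_i=(Mv)_i\,y$ for a linear map $M$ independent of $g$.

Since $\beta=0$ on $C$, each $dy_i$ restricts to zero. By (\ref{eq:d}), this
says that the three $2\times2$ minors of the matrix with columns $v$ and $Mv$
vanish. So every nonzero $v$ is an eigenvector of $M$, and $M$ is a scalar. It
is nonzero by (3). Dividing all the $y_i$ by this scalar preserves
(\ref{eq:d}) and gives the second formula.
\end{proof}

\begin{pro}[Leading term of $\beta_2$]
\label{pro:leading}
On $B_2^*=E_1^{*,*}$, the map $\beta_2-d_1$ does not raise Hodge degree.
\end{pro}
\begin{proof}
As $\beta_2$ raises total degree by one and $0\leq t\leq3$, we can write
$$
\beta_2-d_1=D_2+D_1+D_0+D_{-1},
$$
with $D_r$ of bidegree $(r,1-2r)$. Each $D_r$ is a derivation, because the
product respects the bigrading. We must show that $D_2=D_1=0$. The map $D_2$
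lowers exterior degree by $3$, so it vanishes by Lemma~\ref{lem:rigid}.

Let $z$ be one of $\lambda_+,f_+,f_0$. Then $q=D_1z$ lies in $E_1^{p,0}$ or
$E_1^{p+1,0}$. By Theorem~\ref{thm:basis}, the polynomial $q$ is either a
linear combination of the $s_i$ or a scalar multiple of $\kappa^{m+1}$.

Restrict to a cyclic subgroup as in Lemma~\ref{lem:cyclic}. We have
$\res\beta_2=\beta_2\res$ by naturality. We also have $\res d_1=\beta_2\res$,
as one checks on the generators $x_i,y_i$ of $E$. Since $\res$ kills exterior
degrees $2$ and higher,
$$
0=\res\big((\beta_2-d_1)z\big)=q(v)\,y^{n},
$$
where $n$ is $p$ or $p+1$. Thus $q(v)=0$ for all nonzero $v\in\F_p^3$. But
$s_i(v)=v_i$, and $\kappa$ takes the value $1$, so $q=0$. Now
Lemma~\ref{lem:rigid} gives $D_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Let $n>2p-2$, and let $z\in B_2^n$ be a nonzero $\beta_2$-cycle. Let $z_s$ be
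its component of highest Hodge degree $s$. Proposition~\ref{pro:leading} gives
$d_1z_s=0$. By Theorem~\ref{thm:main}(c), $E_2^{*,*}$ vanishes in total degree
$n$, so $z_s=d_1z'$ with $z'$ of Hodge degree $s-1$. The cycle $z-\beta_2z'$
lies in Hodge degrees less than $s$. By induction on $s$, the cycle $z$ is a
boundary. So $B_3^n=0$.

In total degrees at most $2p-2$, Theorem~\ref{thm:basis} shows that $B_2^*$ has
basis $\kappa^j$ ($j\leq m$) and $u\kappa^j$ ($j<m$). In particular $B_2^2=0$,
and $B_2^4$ is spanned by $\kappa$. We have $\beta_2u=0$, because $\beta_2$
raises Hodge degree by at most one. As $B_2^2=0$, the class $u$ is never a
boundary, so it must support a later differential. Thus $B_3^4\neq0$, which
forces $\beta_2\kappa=0$. So $\beta_2$ vanishes in total degrees at most
$2p-2$, and $B_3^*$ is as stated.

In positive degrees, $B_3^n$ is therefore one-dimensional for $n=4j-1$ and
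$n=4j$ with $1\leq j\leq m$, and is zero otherwise. By (2), $N_n=1$ for
$n=4,8,\dots,4m$, and $N_n=0$ for all other $n>0$. Since $4m=2p-2$, the proof
is complete.
\end{proof}

As the reduced integral cohomology of $G$ has exponent $p^3$ \cite{Pk}, the
exceptional torsion consists of exactly one summand $\Z/p^3\Z$ in each of the
degrees $4,8,\dots,2p-2$.

\begin{thebibliography}{BrP}

\bibitem[Br]{Br} W. Browder, \emph{Torsion in $H$-spaces}, Ann. of Math. (2)
\textbf{74} (1961), 24--51.

\bibitem[BrP]{BrP} W. Browder and J. Pakianathan, \emph{Cohomology of uniformly
powerful $p$-groups}, Trans. Amer. Math. Soc. \textbf{352} (2000), 2659--2688.

\bibitem[Ca]{Ca} P. Cartier, \emph{Une nouvelle op\'eration sur les formes
diff\'erentielles}, C. R. Acad. Sci. Paris \textbf{244} (1957), 426--428.

\bibitem[Ev]{Ev} L. Evens, \emph{The cohomology ring of a finite group}, Trans.
Amer. Math. Soc. \textbf{101} (1961), 224--239.

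\bibitem[GK]{GK} I. M. Gelfand and A. A. Kirillov, \emph{Sur les corps li\'es
aux alg\`ebres enveloppantes des alg\`ebres de Lie}, Publ. Math. IH\'ES
\textbf{31} (1966), 5--19.

\bibitem[Pk]{Pk} J. Pakianathan, \emph{Exponents and the cohomology of finite
groups}, Proc. Amer. Math. Soc. \textbf{128} (2000), 1893--1897.

\bibitem[PR]{PR} J. Pakianathan and N. F. Rogers, \emph{Lie algebras and higher
torsion in $p$-groups}, arXiv:1007.2683.

\bibitem[To]{To} M. Towers, \emph{Hochschild cohomology of
$U(\mathfrak{sl}_2(k))$}, arXiv:1504.06757.

\end{thebibliography}

\end{document}
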